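\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\red}{\mathrm{r}}
\newcommand{\weaks}{{\operatorname{w}^*}}

\begin{document}

\title[Amenability and the approximation property: a short proof]{Amenability and the approximation property\\ for Fell bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
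Abadie, Buss and Ferraro proved that a Fell bundle over a discrete group is amenable in the sense of Anantharaman-Delaroche if and only if it has Exel's approximation property, or any one of three weak forms of it. We give a short, self-contained proof of this theorem. The main observation is that every finitely supported function from the group to the unit fibre defines an exactly equivariant completely positive map into the W*-algebra of kernels, which acts on the entries of a kernel by Exel's formula. We also deduce the characterisation of Fell bundles with nuclear cross-sectional $C^*$-algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Anantharaman-Delaroche \cite{AD79,AD87} calls an action of a discrete group $G$ on a W*-algebra $N$ amenable when $N$ is the range of an equivariant conditional expectation defined on $\ell^\infty(G,N)$. For an action on a $C^*$-algebra she imposes this condition on the bidual. Exel \cite{Exel97} proposed a condition of a different kind, which makes sense for any Fell bundle $\cB=\{B_t\}_{t\in G}$. His approximation property (AP) asks that the identity of $\cB$ be a pointwise norm limit of maps
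\begin{equation}\label{eq:Phi}
 \Phi_a(b)=\sum_{g\in G}a(tg)^*\,b\,a(g),\qquad t\in G,\ b\in B_t,
\end{equation}
where $a\colon G\to B_e$ runs through an $\ell^2$-bounded net of finitely supported functions.

For actions the two conditions agree, by work of Buss, Echterhoff and Willett \cite{BEW} and of Ozawa and Suzuki \cite{OS}. Abadie, Buss and Ferraro \cite{ABF} extended the first condition to Fell bundles, under the name AD-amenability, by applying it to the canonical action $\beta$ on the W*-algebra of kernels $K$ of the bidual bundle $\cB''$. Their main theorem \cite[Theorem~6.12]{ABF} identifies AD-amenability with the AP and with three weak versions of the AP.

The proof in \cite{ABF} is long in both directions. To get nets from an expectation, it develops W*-partial actions, their enveloping actions and their Morita equivalences, computes the action on the centre of $K$ through tensor products of equivalence bimodules \cite[Theorem~5.16]{ABF}, and invokes \cite[Th\'eor\`eme~3.3]{AD87}. To get an expectation from a net, it shows by a series of Hilbert space estimates that a certain limit map is central and equivariant \cite[Lemma~6.5]{ABF}, and invokes \cite{AD87} again to pass from the centre to $K$. Buss and Ferraro \cite{BF1} have since extended the equivalence of amenability and the AP to locally compact groups, going through diagonal tensor products, weak containment and equivalences of Fell bundles. In \cite{BF2} they describe $K$ as an algebra of matrices and add further characterisations to those of \cite{ABF}. A quasicentral form of the AP for Fell bundles appears in \cite{GKN}.

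Our aim is a direct proof of the theorem of \cite{ABF}, in full generality. It rests on one formula. Regard a function $a\colon G\to B_e''$ of finite support as a diagonal matrix $\hat a\in K$, and put
\begin{equation}\label{eq:Pa}
 P_a\colon\ell^\infty(G,K)\to K,\qquad P_a(f)=\sum_{g\in G}\beta_g(\hat a)^*\,f(g)\,\beta_g(\hat a).
\end{equation}
This completely positive map is equivariant for \emph{every} $a$, and on a constant function $k\in K$ it applies $\Phi_a$ to each entry of $k$. So if $\Phi_{a_i}$ tends to the identity of $\cB''$, every cluster point of the maps $P_{a_i}$ is an equivariant expectation onto the whole of $K$. In \cite{ABF} and \cite{OS} equivariance appears only in the limit, on the centre, and has to be obtained from estimates; here there is nothing to estimate. In the other direction we take an almost invariant net in the centre of $K$ and read off its $(e,e)$ entries. The proof needs no partial actions, Morita equivalence, crossed products or quasicentral nets, and it quotes no theorem about amenability.

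The remaining ingredients are known, and we include their proofs so that the whole argument is on the page. Algebras of kernels come from \cite{Abadie}, and the matrix picture of $K$ is that of \cite[Section~2.1]{BF2}. Cutting down by an approximate unit and restricting to the centre are ideas from \cite[Lemma~6.5]{ABF}; see also \cite{BEW,OS}. Lemma~\ref{lem:Reiter} is the commutative case of \cite[Th\'eor\`eme~3.3]{AD87}, and its proof condenses Anantharaman-Delaroche's version of Day's argument \cite{Day} into one separation. Lemma~\ref{lem:convex} is the convexity argument of \cite[Theorem~3.2]{OS}, which was adapted to bundles in \cite{ABF}.

Section~\ref{sec:actions} contains two lemmas on actions. In Section~\ref{sec:bundles} we recall the definition of AD-amenability and describe the centre of $K$. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:AP}, and Section~\ref{sec:nuclear} applies it to nuclearity.

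Throughout, $G$ is an arbitrary discrete group with unit $e$. Bundles need not be saturated, separable or unital. The proof of Theorem~\ref{thm:main} uses the Hahn--Banach, Radon--Nikodym and Kaplansky density theorems, the compactness of bounded sets of maps into a W*-algebra for pointwise $\weaks$-convergence, and two standard facts \cite[Theorem~1.5.10 and Proposition~1.5.7]{BO}. First, a contractive projection onto a $C^*$-subalgebra is a completely positive bimodule map (Tomiyama). Second, a unital completely positive map that fixes every element of a *-subalgebra is a bimodule map over that subalgebra (multiplicative domains).

\section{Amenability of actions on von Neumann algebras}\label{sec:actions}

Let $\beta$ be an action of $G$ on a W*-algebra $N$. We embed $N$ in $\ell^\infty(G,N)$ as the constant functions and extend $\beta$ by $\tilde\beta_t(f)(g)=\beta_t(f(t^{-1}g))$.

\begin{definition}[\cite{AD79}]
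A \emph{mean} for $N$ is an equivariant positive contractive linear map $P\colon\ell^\infty(G,N)\to N$ that is the identity on $N$. The action is \emph{W*AD-amenable} if a mean exists.
\end{definition}

\begin{lemma}\label{lem:centre}
Let $P\colon\ell^\infty(G,N)\to N$ be an equivariant completely positive map that is the identity on the centre $Z(N)$ and on a $\weaks$-dense *-subalgebra $A\subseteq N$. Then $P$ restricts to a mean for $Z(N)$. In particular, every mean for $N$ does.
\end{lemma}
\begin{proof}
The map $P$ is unital, hence contractive and an $A$-bimodule map. For $f\in\ell^\infty(G,Z(N))$ and $x\in A$ we get $xP(f)=P(xf)=P(fx)=P(f)x$. Thus $P(f)\in Z(N)$.
\end{proof}

\begin{lemma}[Anantharaman-Delaroche]\label{lem:Reiter}
Let $\beta$ be a W*AD-amenable action on a commutative W*-algebra $Y$. Then there is a net of finitely supported functions $\xi_i\colon G\to Y^+$ such that $\sum_g\xi_i(g)^2=1$ and, for each $t\in G$,
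\[
 \sum_{g\in G}\xi_i(tg)\,\beta_t(\xi_i(g))\to1\quad\text{in the $\weaks$-topology.}
\]
\end{lemma}
\begin{proof}
Let $P$ be a mean, and let $S$ be the convex set of finitely supported functions $m\colon G\to Y^+$ with $\sum_gm(g)=1$. For $f\in\ell^\infty(G,Y)$ write $\langle m,f\rangle=\sum_gm(g)f(g)$. Fix a finite set $F\subseteq G$ containing $e$, a positive normal functional $\varphi$ on $Y$ and $\varepsilon>0$. We claim that some $m\in S$ satisfies
\begin{equation}\label{eq:Reiter}
 \sum_{t\in F}\sum_{g\in G}\varphi\bigl(|m(tg)-\beta_t(m(g))|\bigr)<\varepsilon.
\end{equation}

Suppose not. On the self-adjoint part $Y_{\mathrm{sa}}$, every real functional dominated by $\varphi(|\cdot|)$ has the form $\varphi(y\,\cdot)$ for a contraction $y\in Y_{\mathrm{sa}}$. Apply the Hahn--Banach theorem to the finitely supported functions $F\times G\to Y_{\mathrm{sa}}$, with the seminorm $\sum_{t,g}\varphi(|\cdot|)$. It gives self-adjoint contractions $y_{t,g}$ such that
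\[
 \sum_{t\in F}\sum_{g\in G}\varphi\bigl(y_{t,g}\,[m(tg)-\beta_t(m(g))]\bigr)\geq\varepsilon\qquad\text{for all }m\in S.
\]
With $f_t(g)=\beta_t^{-1}(y_{t,g})$, the left side is $\sum_{t\in F}\varphi\bigl(\langle m,\tilde\beta_t(f_t)\rangle-\beta_t(\langle m,f_t\rangle)\bigr)$. Put $\psi=\sum_{t\in F}\varphi\circ\beta_t$, choose $d_t\in Y^+$ with $\varphi\circ\beta_t=\psi(d_t\,\cdot)$ for $t\in F$, and let
\[
 h=\sum_{t\in F}\bigl(d_e\,\tilde\beta_t(f_t)-d_t\,f_t\bigr)\in\ell^\infty(G,Y).
\]
Then $\psi(\langle m,h\rangle)\geq\varepsilon$ for all $m\in S$, whereas $\psi(P(h))=0$ because $P$ is $Y$-linear and equivariant. For a nonempty finite set $D\subseteq G$, the element $\min_{g\in D}h(g)$ of the lattice $Y_{\mathrm{sa}}$ equals $\langle m,h\rangle$ for a projection-valued $m\in S$. As $D$ grows, these elements decrease to some $z\in Y$, and $\psi(z)\geq\varepsilon$ by normality. But $z\leq h$, so $z=P(z)\leq P(h)$ and $\psi(z)\leq0$. This contradiction proves the claim.

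Take $m$ as in \eqref{eq:Reiter} and set $\xi(g)=m(g)^{1/2}$. Since $(x-y)^2\leq|x^2-y^2|$ for $x,y\in Y^+$, we have
\[
 0\leq2-2\sum_g\xi(tg)\beta_t(\xi(g))=\sum_g\bigl(\xi(tg)-\beta_t(\xi(g))\bigr)^2\leq\sum_g|m(tg)-\beta_t(m(g))|.
\]
The required net is obtained by letting $F$ and $\varphi$ increase and $\varepsilon$ decrease.
\end{proof}

\section{AD-amenable Fell bundles}\label{sec:bundles}

\subsection{The bidual bundle}
Fix a Fell bundle $\cB=\{B_t\}_{t\in G}$; see \cite{ExelBook} for the basic theory. We regard the fibres as closed subspaces of the full cross-sectional algebra $C^*(\cB)$, which we let act on a Hilbert space $H$ by its universal representation. The $\weaks$-closure $M_t$ of $B_t$ in $\Lb(H)$ is then the bidual $B_t''$, and its $\weaks$-topology restricts to the weak topology of $B_t$.

Fix an approximate unit $\{u_j\}$ of positive contractions in $B_e$. We have $u_jbu_j\to b$ in norm for all $b\in\cB$, and $u_j\to1$ strongly on $H$. The bidual bundle $\cB''=\M=\{M_t\}_{t\in G}$ therefore satisfies
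\begin{equation}\label{eq:bundle}
 M_sM_t\subseteq M_{st},\qquad M_t^*=M_{t^{-1}},\qquad1\in M_e.
\end{equation}

\subsection{The W*-algebra of kernels and its centre}
We write an operator $k$ on $\ell^2(G,H)$ as a matrix with entries $k(r,s)\in\Lb(H)$. The \emph{W*-algebra of kernels} of $\M$ and its \emph{canonical action} are
\begin{gather*}
 K=\{k\in\Lb(\ell^2(G,H)):k(r,s)\in M_{rs^{-1}}\text{ for all }r,s\in G\},\\
 \beta_t(k)(r,s)=k(rt,st).
\end{gather*}
By \eqref{eq:bundle}, $K$ is a von Neumann algebra, and $\beta$ is conjugation by the right regular representation. The elements of $K$ with finitely many nonzero entries, all lying in the corresponding fibres of $\cB$, form a $\weaks$-dense *-subalgebra $A$.

\begin{definition}[{\cite[Definition~5.20]{ABF}}]
The bundle $\cB$ is \emph{AD-amenable} if the action $\beta$ on $K$ is W*AD-amenable.
\end{definition}

Let $Y$ be the centre of $K$. An element $y\in Y$ commutes with the coordinate projections, so it is diagonal; we write $y_r=y(r,r)$. Testing against matrices with one nonzero entry, we see that a diagonal element $y\in K$ belongs to $Y$ if and only if
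\begin{equation}\label{eq:centre}
 y_{tr}\,b=b\,y_r\qquad\text{for all }r,t\in G,\ b\in M_t.
\end{equation}
In particular $y\mapsto y_e$ is a normal unital *-homomorphism $Y\to Z(M_e)$, and
\begin{equation}\label{eq:commute}
 b\,y_e=y_t\,b=\beta_t(y)_e\,b\qquad\text{for all }y\in Y,\ b\in M_t.
\end{equation}

The next two remarks compare this notation with that of \cite{ABF}. They are not used in the proofs that follow.

\begin{remark}[cf.\ {\cite[Section~2.1]{BF2}}]
In \cite[Section~5.4]{ABF}, finitely supported kernels of $\M$ act by matrix multiplication, denoted $\pi$, on the module $\ell^2_\weaks(\M)$ of bounded columns with $r$th entry in $M_r$. The W*-algebra of kernels is defined there as the $\weaks$-closure of their image under
\[
 k\mapsto\bigl(\pi(\beta_t^{-1}(k))\bigr)_{t\in G}\in\ell^\infty\bigl(G,\Lb(\ell^2_\weaks(\M))\bigr),
\]
with the translation action. Now $\ell^2_\weaks(\M)=Kq$, where $q\in K$ is the projection onto the coordinate $e$, so the same formula defines an equivariant normal *-homomorphism on all of $K$. It is injective, since $\beta_t^{-1}(k)q$ lists the entries of column $t^{-1}$ of $k$. Hence it is an isomorphism of $K$ onto the algebra of \cite{ABF}.
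\end{remark}

\begin{remark}\label{rem:partial}
AD-amenability is also phrased in \cite[Corollary~5.19]{ABF} as W*AD-amenability of the W*-enveloping action of the \emph{central partial action} $\sigma$. Here $\sigma_t\colon Z(M_e)p_{t^{-1}}\to Z(M_e)p_t$ is determined by $\sigma_t(z)b=bz$ for $b\in M_t$, and $p_t$ is the projection onto the closed span of $M_tH$.

This enveloping action is $\beta|_Y$. Indeed, let $c\in Y$ be the central support of $q$. It is the projection onto the closed span of $Kq\,\ell^2(G,H)$, so $\beta_t(c)_e=c_t=p_t$. As for any corner of a von Neumann algebra, $y\mapsto yq$ is an isomorphism $Yc\to Z(qKq)=Z(M_e)$. It takes $Yc\cap\beta_t(Yc)$ onto $Z(M_e)p_t$, and by \eqref{eq:commute} it turns the restriction of $\beta$ to $Yc$ into $\sigma$. The translates of $Yc$ span a $\weaks$-dense ideal of $Y$, because $\sum_t\beta_t(q)=1$. So this form of the definition is condition (vi) of Theorem~\ref{thm:main}.
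\end{remark}

\section{Approximation properties and AD-amenability}\label{sec:AP}

For $X\subseteq M_e$, let $C_c(G,X)$ be the set of finitely supported functions $G\to X$. Boundedness of a net of such functions refers to the norm $\|a\|_2=\|\sum_ga(g)^*a(g)\|^{1/2}$. For $a\in C_c(G,M_e)$, formula \eqref{eq:Phi} defines a map $\Phi_a\colon M_t\to M_t$ on each fibre.

\begin{definition}[\cite{Exel97,ABF}]
The bundle $\cB$ has the \emph{AP} if there is a bounded net $\{a_i\}\subseteq C_c(G,B_e)$ with $\|\Phi_{a_i}(b)-b\|\to0$ for all $b\in\cB$. It has the \emph{weak approximation property} (WAP) if there is a bounded net $\{a_i\}\subseteq C_c(G,B_e'')$ with $\Phi_{a_i}(b)\to b$ in the $\weaks$-topology for all $b\in\cB''$.
\end{definition}

We begin with the passage from nets to means.

\begin{proposition}\label{prop:means}
Let $\{a_i\}\subseteq C_c(G,M_e)$ be a bounded net.
\begin{enumerate}[(a)]
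\item If $\Phi_{a_i}(b)\to b$ in the $\weaks$-topology for all $b\in\M$, then $K$ has a mean.
\item If $\Phi_{a_i}(b)\to b$ in the $\weaks$-topology for all $b\in\cB$, then $Y$ has a mean.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a\in C_c(G,M_e)$, let $\hat a\in K$ be the diagonal matrix with entries $a(r)$. Then $\beta_g(\hat a)$ is diagonal with entries $a(rg)$, so for $\zeta\in\ell^2(G,H)$ we have
\[
 \sum_g\|\beta_g(\hat a)\zeta\|^2=\sum_r\sum_g\|a(rg)\zeta(r)\|^2\leq\|a\|_2^2\,\|\zeta\|^2.
\]
Thus the column $V=(\beta_g(\hat a))_{g\in G}$ is a bounded operator, and the sum \eqref{eq:Pa} converges strongly to $P_a(f)=V^*fV\in K$, with $f$ acting diagonally. The map $P_a$ is completely positive and $Y$-linear, and $\|P_a\|\leq\|a\|_2^2$. Replacing $g$ by $tg$ in the sum gives
\[
 P_a(\tilde\beta_t(f))=\sum_g\beta_{tg}(\hat a)^*\,\beta_t(f(g))\,\beta_{tg}(\hat a)=\beta_t(P_a(f)).
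\]
For a constant $k\in K$ we have $k(r,s)\in M_{rs^{-1}}$, and replacing $g$ by $s^{-1}g$ gives
\begin{equation}\label{eq:entries}
 P_a(k)(r,s)=\sum_ga(rg)^*\,k(r,s)\,a(sg)=\Phi_a(k(r,s)).
\end{equation}

Let $Q$ be a pointwise $\weaks$-cluster point of $\{P_{a_i}\}$. It is completely positive, $Y$-linear and equivariant. In case (a), $Q$ is the identity on $K$ by \eqref{eq:entries}, so it is a mean.

In case (b), \eqref{eq:entries} shows that $Q$ fixes every $k\in K$ with entries in $\cB$. Let $v_j\in K$ be the diagonal matrix with all diagonal entries equal to $u_j$. It is $\beta$-invariant, and $v_j\to1$ strongly. Let $P$ be a pointwise $\weaks$-cluster point of the maps $f\mapsto Q(v_jfv_j)$; it is again completely positive, $Y$-linear and equivariant. If $k\in A$ or $k=1$, then $v_jkv_j$ has entries in $\cB$, whence $P(k)=\lim_jv_jkv_j=k$. It follows that $P(y)=yP(1)=y$ for $y\in Y$, and Lemma~\ref{lem:centre} applies.
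\end{proof}

The last ingredient turns $\weaks$-convergence into norm convergence.

\begin{lemma}[cf.\ {\cite[Theorem~3.2]{OS}}]\label{lem:convex}
Suppose a net $\{a_i\}$ in the unit ball of $C_c(G,M_e)$ satisfies $\Phi_{a_i}(b)\to b$ in the $\weaks$-topology for all $b\in\cB$. Then $\cB$ has the AP, with a net in the unit ball of $C_c(G,B_e)$.
\end{lemma}
\begin{proof}
If $G$ is finite, the constant functions $|G|^{-1/2}u_j$ form such a net. Let $G$ be infinite and fix $b_l\in B_{t_l}$ for $l=1,\dots,n$. We must show that $(b_l)_l$ lies in the norm closure of
\[
 C=\{(\Phi_a(b_l))_l:a\in C_c(G,B_e),\ \|a\|_2\leq1\}\subseteq B_{t_1}\oplus\dots\oplus B_{t_n}.
\]

The set $C$ is convex. Indeed, take $a,a'$ in the unit ball and $\theta\in[0,1]$. Translating $a'$ on the right changes neither $\Phi_{a'}$ nor $\|a'\|_2$, so we may assume that $\supp a'$ misses the finite set $\{e,t_1^{\pm1},\dots,t_n^{\pm1}\}\supp a$. For $w=\theta^{1/2}a+(1-\theta)^{1/2}a'$ all cross terms then vanish, giving $\|w\|_2\leq1$ and $\Phi_w(b_l)=\theta\Phi_a(b_l)+(1-\theta)\Phi_{a'}(b_l)$.

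Fix $i$, and regard $a_i$ as the only nonzero column of a contraction in a finite matrix algebra over $M_e$. By Kaplansky's theorem, $a_i$ is a pointwise strong limit of functions $a$ in the unit ball of $C_c(G,B_e)$ with $\supp a\subseteq\supp a_i$. Along this net, the bounded operators $\Phi_a(b_l)$ converge to $\Phi_{a_i}(b_l)$ in the $\weaks$-topology, since they are uniformly bounded and
\[
 \langle\eta,\Phi_a(b_l)\zeta\rangle=\sum_{g\in\supp a_i}\langle a(t_lg)\eta,\,b_l\,a(g)\zeta\rangle\qquad(\eta,\zeta\in H).
\]
So the $\weaks$-closure of $C$ in $M_{t_1}\oplus\dots\oplus M_{t_n}$ contains every $(\Phi_{a_i}(b_l))_l$, and therefore contains $(b_l)_l$. This means that $(b_l)_l$ lies in the weak closure of $C$, which by convexity is its norm closure.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.12]{ABF}}]\label{thm:main}
Let $\cB$ be a Fell bundle over a discrete group $G$. These conditions are equivalent:
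\begin{enumerate}[(i)]
\item $\cB$ is AD-amenable.
\item $\cB$ has the WAP.
\item Some bounded net $\{a_i\}\subseteq C_c(G,Z(B_e''))$ satisfies $\Phi_{a_i}(b)\to b$ in the $\weaks$-topology of $B_t''$, for all $t\in G$ and $b\in B_t$.
\item Some bounded net $\{a_i\}\subseteq C_c(G,B_e)$ satisfies $\Phi_{a_i}(b)\to b$ weakly in $B_t$, for all $t\in G$ and $b\in B_t$.
\item $\cB$ has the AP.
\item The restriction of $\beta$ to the centre $Y$ of $K$ is W*AD-amenable.
\end{enumerate}
When they hold, the nets in \textup{(ii)--(v)} can be chosen with $\|a_i\|_2\leq1$.
\end{theorem}
\begin{proof}
Assume (vi). Take $\{\xi_i\}$ from Lemma~\ref{lem:Reiter} and put $a_i(g)=\xi_i(g)_e\in Z(M_e)^+$. Then $\sum_ga_i(g)^2=1$, and for $b\in M_t$ formula \eqref{eq:commute} gives
\[
 \Phi_{a_i}(b)=\sum_g\xi_i(tg)_e\;b\;\xi_i(g)_e=\Bigl(\sum_g\xi_i(tg)\,\beta_t(\xi_i(g))\Bigr)_{\!e}\,b\longrightarrow b
\]
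in the $\weaks$-topology. This proves (ii) and (iii). Lemma~\ref{lem:convex} then gives (v), and all these nets lie in the unit ball.

Clearly (v) implies (iv), with the same net. Each of (iii) and (iv) implies (vi) by Proposition~\ref{prop:means}(b). Finally, (ii) implies (i) by Proposition~\ref{prop:means}(a), and (i) implies (vi) by Lemma~\ref{lem:centre}.
\end{proof}

\begin{remark}
The implications (i)$\Rightarrow$(vi)$\Rightarrow$(ii)$\Rightarrow$(i) use only that the $M_t$ are $\weaks$-closed subspaces of $\Lb(H)$ satisfying \eqref{eq:bundle}. So they apply to any W*-Fell bundle realised on a Hilbert space, bidual or not, and give the equivalence of W*AD-amenability with the W*-approximation property \cite[Theorem~6.8]{ABF}.
\end{remark}

\section{Nuclearity of cross-sectional \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:nuclear}

The description \eqref{eq:centre} of the centre also leads directly from nuclearity to amenability. In this section we quote three results, all older than \cite{ABF}.
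\begin{enumerate}[(1)]
\item A nondegenerate representation of a nuclear $C^*$-algebra generates an injective von Neumann algebra, that is, the range of a conditional expectation defined on all bounded operators \cite{EL}.
\item The unit fibre $B_e$ is the range of a conditional expectation on both $C^*(\cB)$ and $C^*_\red(\cB)$. With $\lambda$ the left regular representation of $G$, the formula $\Lambda(b)=\lambda_t\otimes b$ for $b\in B_t$ defines a representation of both algebras on $\ell^2(G,H)$ \cite[Chapters~17--19]{ExelBook}.
\item If $\cB$ has the AP and $B_e$ is nuclear, then $C^*(\cB)=C^*_\red(\cB)$ and this algebra is nuclear; see \cite{Exel97} and \cite[Proposition~25.10]{ExelBook}.
\end{enumerate}
The idea of building a mean from injectivity is due to Anantharaman-Delaroche \cite{AD79}; for bundles, compare \cite[Section~7]{ABF} and \cite{BF2}.

\begin{proposition}[{\cite[Proposition~7.2]{ABF}}; see also \cite{BEW}]
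For a Fell bundle $\cB$ over a discrete group, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $C^*(\cB)$ is nuclear.
\item $C^*_\red(\cB)$ is nuclear.
\item $B_e$ is nuclear and $\cB$ is AD-amenable (equivalently, has the AP).
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:main} and (3), condition (iii) implies the other two. Assume (i) or (ii). By (1) and (2), $B_e$ is nuclear and there is a conditional expectation $E$ from $\Lb(\ell^2(G,H))$ onto the von Neumann algebra $R$ generated by $\Lambda(\cB)$. This algebra contains $\Lambda(b)=\lambda_t\otimes b$ for every $b\in M_t$. It consists of $\beta$-invariant elements of $K$, so each of its elements has constant diagonal.

For $r\in G$ and $f\in\ell^\infty(G,Y)$, let $\Delta_r(f)\in K$ be the diagonal matrix whose entry at $g$ is $f(r^{-1}g)_r$. Each $\Delta_r$ is a unital *-homomorphism, and for $t\in G$, $y\in Y$ and $b\in M_t$ we have
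\begin{equation}\label{eq:Delta}
 \Delta_r(y)=\Lambda(y_r),\qquad\Delta_r(\tilde\beta_t(f))=\Delta_{rt}(f),\qquad\Delta_{tr}(f)\Lambda(b)=\Lambda(b)\Delta_r(f).
\end{equation}
The first two identities follow from the definitions. The third, read at the entry $(tg,g)$, is \eqref{eq:centre} for $y=f(r^{-1}g)$; all other entries vanish.

Let $P(f)\in K$ be the diagonal matrix with entries $P(f)_r=E(\Delta_r(f))(e,e)$. The map $P$ is positive and contractive. By the first two identities in \eqref{eq:Delta}, it fixes $Y$ and is equivariant. Applying $E$ to the third identity and reading the entry $(t,e)$, we obtain $P(f)_{tr}\,b=b\,P(f)_r$, because elements of $R$ have constant diagonal. So $P(f)\in Y$ by \eqref{eq:centre}. Thus $P$ is a mean for $Y$, and Theorem~\ref{thm:main} gives (iii).
\end{proof}

\end{document}
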